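\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bits}{\mathrel{\triangleleft}}
\newcommand{\C}[1]{\mathcal C(#1)}
\newcommand{\eps}{\varepsilon}

\title[4AP-free arrangements in every order type]{4AP-free arrangements of the positive integers in every order type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive integers, and also the positive rationals, can be
arranged in any prescribed countably infinite order type so that no four-term
arithmetic progression appears in order. The same holds for the integers and the
rationals when the order type has no endpoints.
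\end{abstract}

\maketitle

A \emph{$k$AP} in a linear order $\prec$ is a progression
$a\prec a+r\prec\dots\prec a+(k-1)r$ with $r\ne0$. Davis, Entringer, Graham, and
Simmons~\cite{DEGS} proved that 3APs occur in all one-sided and all doubly
infinite permutations of the positive integers $\NN$, and they found a doubly
infinite permutation of $\NN$ without 4APs. Ho~\cite{Ho} recently answered their
question about the one-sided case by constructing a 4AP-free permutation
$a_1a_2\dots$ of $\NN$. For larger sets, Adenwalla~\cite{Adenwalla} gave
one-sided and doubly infinite 5AP-free permutations of $\ZZ$, and
K\'arolyi--Komj\'ath~\cite{KK} gave a 6AP-free enumeration of $\QQ$.
Hirose--Saito~\cite{HS} determined all order types of 3AP-free orders on $\NN$,
$\ZZ$, and $\QQ$.

We extend Ho's theorem to every order type and to a large class of sets. Call a
countable subset $X$ of a rational vector space a \emph{positive semigroup} if
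it is closed under addition and there is a $\QQ$-linear map $h$ from its span to
$\mathbb R$ with two properties: $h$ is nonnegative and not identically zero on
$X$; and, for each $M$, every finitely generated subgroup contains only finitely
many $x\in X$ with $h(x)\le M$.

\begin{theorem}\label{thm:main}
Let $L$ be a countably infinite linear order.
\begin{enumerate}
\item[(a)] Each of $\NN$ and $\QQ_{>0}$, and more generally every positive
semigroup, has a 4AP-free order isomorphic to $L$.
\item[(b)] If $L$ has neither a least nor a greatest element, then each of $\ZZ$
and $\QQ$ has a 4AP-free order isomorphic to $L$.
\end{enumerate}
\end{theorem}

Ho's theorem is the case $X=L=\NN$ of (a). By~\cite{DEGS}, the length four is
optimal in both parts. Other positive semigroups include $\NN^d$, the totally
positive algebraic numbers (with $h$ the mean of the conjugates), and $\NN$
under multiplication (with $h=\log$). The last example gives the analogue of (a)
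for geometric progressions.

One would most like to allow $L=\NN$ in (b). For $\ZZ$ this is Erd\H{o}s
Problem~195~\cite{Bloom}, and we do not settle it. Geneson~\cite{Geneson} showed
that subsets of $\ZZ$ with 4AP-free one-sided permutations can have lower
density arbitrarily close to one, and Thompson~\cite{Thompson} permuted all of
$\ZZ$ so that no 4AP starts in a given finite set. We prove the following
partial result.

\begin{theorem}\label{thm:Z}
For every $K\in\NN$ there is a permutation $a_1a_2\dots$ of $\ZZ$ in which every
4AP has exactly two negative terms, every integer belongs to only finitely many
4APs, and $0,1,\dots,K$ belong to none.
\end{theorem}

Such a permutation has no 5AP, and its positive entries contain no 4AP. Thus it
witnesses Adenwalla's one-sided theorem and Ho's theorem simultaneously.

All our proofs use binary orders, which go back to~\cite{DEGS,ABJ}; see
also~\cite{HS,Thompson}. Let $v$ be the valuation on the $2$-adic field $\QQ_2$.
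A \emph{ball of level $k$} is a coset of $2^k\ZZ_2$, and it splits into two
\emph{halves} of level $k+1$. Choose a first half and a last half of every ball.
For $x\ne y$, write $x\bits y$ if $x$ lies in the first half of the smallest
ball containing $x$ and $y$. This \emph{binary order} is linear, and every ball
is an interval in it.

If $a,b,c,d$ is an arithmetic progression with difference $r\ne0$, the smallest
ball containing it has level $v(r)$, with $a,c$ in one half and $b,d$ in the
other. Therefore
\begin{equation}\label{eq:pairs}
 a\bits b\quad\Longleftrightarrow\quad c\bits b
 \quad\Longleftrightarrow\quad c\bits d
 \quad\Longleftrightarrow\quad a\bits d.
\end{equation}
In particular, $\bits$ and its reverse are 3AP-free. The next lemma is
\cite[Lemma~1]{Ho} without the finiteness assumption; the idea also appears in
\cite[Theorem~1]{Adenwalla} and \cite[Lemma~5.6]{Geneson}.

\begin{lemma}\label{lem:base}
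Let $A,B\subset\QQ_2$ be disjoint. Listing $A$ in reverse $\bits$-order and then
$B$ in $\bits$-order gives a 4AP-free order.
\end{lemma}

\begin{proof}
Each part is 3AP-free, so a 4AP $a,b,c,d$ would have $a,b\in A$ and $c,d\in B$.
Then $b\bits a$ and $c\bits d$, contrary to~\eqref{eq:pairs}.
\end{proof}

We begin with Theorem~\ref{thm:main}(a). Fix a positive semigroup $X$ and an
element $e\in X$ with $h(e)>0$. Since $\QQ_2$ has infinite dimension over $\QQ$,
the span of $X$ embeds linearly in $\QQ_2$ with $e\mapsto1$. So we may assume
that $\NN\subset X\subset\QQ_2$ and $h(1)=1$. For $\NN$ and $\QQ_{>0}$ we simply
take $h(x)=x$. Put
$$
 \xi=-\frac13,\qquad z_n=\frac{4^n-1}{3}\quad(n\ge1).
$$
Then $z_n\in X$ and $v(z_n-\xi)=2n$, while $\xi\notin X$ because $h(\xi)<0$.

Form a well-ordered list consisting of $\xi$, then $z_1,z_2,\dots$, and then an
enumeration of the rest of $X$. In each ball meeting the list, let the last half
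be the one containing the earliest listed point of the ball. Make the other
choices arbitrarily. The resulting binary order has three properties.
\begin{enumerate}
\item[(O1)] Each $x\in X$ is the greatest point of every sufficiently small ball
containing it.
\item[(O2)] The point $\xi$ lies in the last half of every ball containing it.
Hence $v(x-\xi)<v(y-\xi)$ implies $x\bits y$.
\item[(O3)] If $z_n\bits x$, then $v(x-\xi)>v(z_n-\xi)$.
\end{enumerate}
Here (O1) holds because the points listed before $x$ do not accumulate at $x$,
and (O2) is immediate. For (O3), use (O2) and note that $\{x:v(x-\xi)=2n\}$ is a
ball whose earliest listed point, and hence greatest point, is $z_n$.

All words below are finite and have distinct entries. Let $P$ and $Q$ be
disjoint words in $X$, and let $F$ be the set of their entries. The
\emph{completion} $\C{P,Q}$ lists $P$, then $X\setminus F$ in $\bits$-order, and
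then $Q$. We call $X\setminus F$ its \emph{middle}. Adapting the terminology
of~\cite{Ho}, we say that $(P,Q)$ is \emph{safe} if $\C{P,Q}$ is 4AP-free and
every entry of $Q$ is one of the $z_n$.

Write $R(F)$ for the union of $F$ and all four-term progressions in $X$ having
at least two terms in $F$. This set is finite, since two terms and their
positions determine a progression.

We need two operations on safe pairs. The first puts exactly one new entry in a
prescribed place, and will let us control the order type.

\begin{lemma}[Insertion]\label{lem:insert}
Let $(P,Q)$ be safe, and choose a place in $P$ or in $Q$, either between two
entries or at an end. Some new element of $X$ can be inserted there so that the
pair remains safe.
\end{lemma}

\begin{proof}
If $F$ is empty, insert $z_1$; a 4AP would then have three consecutive terms in
the middle, which is impossible. Assume that $F$ is nonempty.

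For a place in $P$, take $y=f_0+2^n$, where $f_0$ is the $\bits$-least element
of $F$. For a place in $Q$, take $y=z_n$. When $n$ is large, we have
$y\notin R(F)$ and $h(y)>2h(f)$ for all $f\in F$. Moreover, $y\bits f$ for all
$f\in F$ in the first case, by (O1), and $f\bits y$ for all $f\in F$ in the
second, by (O2).

A 4AP $a,b,c,d$ in the new completion must contain $y$. It has at most two terms
in the middle, and at most one in $F$ since $y\notin R(F)$. So it consists of
$y$, one $f\in F$, and two middle terms. For a place in $P$, its possible forms
are
$$
 (y,f,c,d),\qquad(f,y,c,d),\qquad(y,b,c,f).
$$
In the first, $h(c)=2h(f)-h(y)<0$, which is impossible. In the second and third,
$y\bits f$ and~\eqref{eq:pairs} give $d\bits c$ and $c\bits b$ respectively, so
the middle terms are in the wrong order. For a place in $Q$, the possible forms
are $(a,b,f,y)$, $(a,b,y,f)$, and $(f,b,c,y)$. These give $h(b)<0$, $b\bits a$,
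and $c\bits b$ respectively, and so are impossible as well.
\end{proof}

The second operation captures a prescribed element of $X$, and generalizes
\cite[Lemma~2]{Ho}. It combines Ho's reversed blocks with the staggered residue
classes of~\cite{LV,Adenwalla}. The new difficulty is a progression $a,b,c,d$
ending in $Q$: its term $b=(2a+d)/3$ need not lie in the group generated by $a$
and $d$. We handle this by allowing more powers of $3$ in the denominators as we
move away from $\xi$.

\begin{lemma}[Extension]\label{lem:extend}
Let $(P,Q)$ be safe and let $t\in X$. There is a word $W$ such that $(PW,Q)$ is
safe and $t$ occurs in $PW$ or in $Q$.
\end{lemma}

\begin{proof}
Put $R=R(F)\cup\{t\}$, let $\Lambda$ be the group generated by $R$, and choose
$K\ge\max h(R)$. By (O1) there is $k\ge0$ such that each point of $R$ is the
greatest point of its ball of level $k$. Call the balls of level $k$
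\emph{cells}. Each cell contains at most one point of $R$. Choose $s\ge0$ with
$\Lambda\subset2^{-s}\ZZ_2$, and let $C_1,\dots,C_m$ be the cells in
$2^{-s}\ZZ_2$, in $\bits$-order. Define
$$
 j(x)=\max\{0,\,k-v(x-\xi)\},\qquad
 \Lambda^*=\{x\in X:3^{j(x)}x\in\Lambda\}.
$$
Since $3$ is a $2$-adic unit, $\Lambda^*\subset2^{-s}\ZZ_2$. Thus $j\le k+s$ on
$\Lambda^*$, and $R\subset\Lambda^*\subset3^{-k-s}\Lambda$. Each set
$$
 \{x\in(\Lambda^*\cap C_i)\setminus F: h(x)\le2^{m-i}K\}
$$
is therefore finite. Let $W_i$ list it in reverse $\bits$-order, and put
$W=W_1\cdots W_m$.

The word $W$ contains $R\setminus F$ in $\bits$-order, so $\C{PW,Q}$ and
$\C{P,Q}$ agree on $R$. Furthermore,
\begin{equation}\label{eq:ahead}
\begin{gathered}
\textsl{if $x\in X\setminus F$ and $y\in\Lambda^*\setminus F$ lie in different cells, $y\bits x$,}\\
\textsl{and $h(y)\le2\max\{h(x),K\}$, then $y$ precedes $x$ in $\C{PW,Q}$.}
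\end{gathered}
\end{equation}
Indeed, if $x\in W_i$, then $y\in C_{i'}$ for some $i'<i$ and
$h(y)\le2^{m-i+1}K$, so $y\in W_{i'}$. If $x$ is in the new middle, then $y$ is
either in $W$ or earlier in the middle.

Suppose that $a,b,c,d$ is a 4AP in $\C{PW,Q}$. On any single cell this order has
the form in Lemma~\ref{lem:base}, because an entry of $P$ or $Q$ is the greatest
point of its cell. Hence the smallest ball $B$ containing the progression has
level less than $k$, and consecutive terms lie in different cells. At most one
term lies in $F$, since otherwise all four would lie in $R$, where the order has
not changed. In particular, $b,c\notin F$.

Call the two terms in the first half of $B$ \emph{low}. We claim that they
belong to $\Lambda^*$. If $\xi\notin B$, then $v(x-\xi)$ is constant on $B$. If
$\xi\in B$, then by (O2) it equals the level of $B$ at the low terms and is
larger at the others. So $j$ has a common value $J$ at the low terms and is at
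most $J$ at the others, with strict inequality when $\xi\in B$.

If $b\in W$, then $a$ occurs in $PW$, so $a,b\in3^{-J}\Lambda$. All four terms
then lie in this group, which proves the claim. If $b\notin W$, then $b,c$ are
in the middle and $a,d$ are not. Since at most one term is in $F$, we have
$d\in Q$ and $a\in W$. From $b\bits c$ we see that the low terms are $b,d$, and
that $d\bits a$. Now (O3) gives $v(a-\xi)>v(d-\xi)$. Hence $\xi\in B$ and
$j(a)\le J-1$, so $b=(2a+d)/3\in3^{-J}\Lambda$. As $d\in\Lambda$, the claim
holds here too.

If $c$ is low, then $c\bits b$ and $h(c)=2h(b)-h(a)\le2h(b)$,
so~\eqref{eq:ahead} puts $c$ before $b$. Thus $b,d$ must be low. If $d\notin F$,
then $h(d)\le2h(c)$, and~\eqref{eq:ahead} puts $d$ before $c$. If $d\in F$, then
$a\notin F$ and $h(b)=(2h(a)+h(d))/3\le\max\{h(a),K\}$, so~\eqref{eq:ahead} puts
$b$ before $a$. Every case is contradictory.
\end{proof}

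\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every infinite linear order contains an infinite strictly monotone sequence, and
reversal preserves 4AP-freeness. We may therefore assume that $L$ has a nonempty
initial segment $L_0$ with no greatest element.

We construct safe pairs $(P,Q)$, starting with two empty words. The entries of
$P$ will carry increasing labels from $L_0$, and those of $Q$ increasing labels
from $L\setminus L_0$. Fix enumerations of $L$ and $X$, and alternate two steps.
First, take the earliest enumerated unused label $\lambda$. It determines a
place in $P$ or $Q$; fill that place using Lemma~\ref{lem:insert}, and label the
new entry $\lambda$. Second, apply Lemma~\ref{lem:extend} to the earliest
enumerated unlabeled $t\in X$. Label $W$ increasingly by elements of $L_0$ above
all labels of $P$, which is possible since $L_0$ has no greatest element.

Labels never change, and both $L$ and $X$ are exhausted, so we obtain a
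bijection between them. A 4AP in the induced order on $X$ would be a subsequence
of $PQ$ at some stage, contrary to safety.
\end{proof}

We turn to (b), where no function $h$ is available. Let $X$ be $\ZZ$ or $\QQ$,
and define $R(F)$ as before. Call a single word $P$ \emph{safe} if, for some
binary order $\bits$, listing $P$ and then $X\setminus P$ in $\bits$-order gives
a 4AP-free order. As in~\cite[Theorem~2]{Adenwalla}, we add long blocks at
alternate ends. The progressions crossing the edge of a block will be repaired
by a finite sequence of small sets.

\begin{lemma}[Reversal]\label{lem:reverse}
Let $P$ be a safe word, let $t\in X$, and choose a place in $P$. There are a
word $P'$, obtained by inserting one new entry at that place, and a word $W$,
such that $P'W$ contains $t$ and the reverse of $P'W$ is safe.
\end{lemma}

\begin{proof}
Let $\bits$ witness the safety of $P$, and put $R=R(P)\cup\{t\}$. Multiplication
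by a nonzero rational carries binary orders to binary orders, so after rescaling
when $X=\QQ$ we may assume that $R\subset\ZZ$. Choose $k\ge1$ so that the points
of $R$ are distinct modulo $2^{k-1}$, put $q=2^k$, and call the $q$ balls of
level $k$ in $\ZZ_2$ \emph{cells}. Choose an integer $K\ge q$ with
$R\subset[-K,K]$, and put $N=100\cdot3^qK$.

We adjust $\bits$ without changing it on $R$. The first ball of level $k-1$ in
$\ZZ_2$ has a half missing $R$; make that half first, so that the first cell
misses $R$. Choose an integer $y$ in the first cell with $N+2K<y\le N+3K$. Then
change the choices inside cells so that $y$ and each entry of $P$ become the
least points of their cells.

Define
$$
 D_0=\ZZ\cap[N-10K,N+10K],\qquad
 D_{n+1}=\{3p-2x:p\in P,\ x\in D_n,\ x\bits p\}.
$$
If $x\bits p$ with $p\in P$, then $x$ and $p$ lie in different cells. In the
smallest ball containing them, $3p-2x=p+2(p-x)$ lies in the same half as $p$, so
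its cell comes after that of $x$. It follows that $D_n$ is empty for $n\ge q$.
Also, by induction, every point of $D_n$ is within $10\cdot3^nK$ of $(-2)^nN$,
and hence within $N/10$ of it. Put
$$
 A=\bigl(\ZZ\cap[-N,N+10K]\bigr)\cup D_1\cup\dots\cup D_{q-1}.
$$
These estimates show that
\begin{equation}\label{eq:empty}
\begin{gathered}
\textsl{if $u\in\ZZ$, $|u|\ge2$, and $u$ is not a power of $-2$,}\\
\textsl{then $A$ has no point within $N/2$ of $uN$.}
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{eq:edge}
\begin{gathered}
\textsl{if $p\in P$, $x\in A$, and $2p-x\notin A$,}\\
\textsl{then $x\in D_n$ for some $n\ge0$, and $2x-p\notin A$.}
\end{gathered}
\end{equation}
Indeed, a point $x\in A$ outside all the $D_n$ lies in $[-N,N-10K)$, and then
$2p-x\in A$. If $x\in D_n$, apply~\eqref{eq:empty} with $u=-(-2)^{n+1}$.

Order $X$ by listing $S=X\setminus A$ in reverse $\bits$-order, then $P$, and
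then $B=A\setminus P$ in $\bits$-order. Suppose that $a,b,c,d$ is a 4AP in this
order. By Lemma~\ref{lem:base}, it meets $P$. If two terms were in $P$, all four
would be in $R\subset A$, contrary to the safety of $P$. So exactly one term is
in $P$, and it is $b$ or $c$, since $S$ and $B$ are 3AP-free.

If $b\in P$, then $c\in A$ and $2b-c=a\notin A$. By~\eqref{eq:edge},
$d=2c-b\notin A$, a contradiction. If $c\in P$, then $d\in A$ and
$2c-d=b\notin A$, so $d\in D_n$ for some $n$. As $a$ precedes $b$ in $S$, we
have $b\bits a$ and hence $d\bits c$. Then $a=3c-2d\in D_{n+1}\subset A$, again
a contradiction. Thus the order is 4AP-free.

The first entry of $B$ is $y$; write $B=yW$. Move $y$ back to the chosen place
in $P$, forming $P'$. Any 4AP created by this move has consecutive terms $y,p$
for some $p\in P$. Since $2p-y\in[-N-5K,-N)$, this number lies in $S$ and cannot
follow $p$. So the 4AP is
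$$
 3y-2p,\quad2y-p,\quad y,\quad p.
$$
Its first two terms lie in $S$ by~\eqref{eq:empty}. But $y\bits p$ gives
$3y-2p\bits2y-p$, so they occur in the wrong order. Hence $SP'W$ is 4AP-free.
Reversing this order shows that the reverse of $P'W$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Starting from the empty word, we maintain a word $P$ with increasing labels from
$L$ such that $P$ or its reverse is safe. In fixed enumerations of $L$ and $X$,
let $\lambda$ be the first unused label and $t$ the first unlabeled element. If
$P$ is safe, apply Lemma~\ref{lem:reverse} with target $t$ at the place
determined by $\lambda$. Label the inserted entry $\lambda$, and label $W$
increasingly above all labels used so far. Otherwise, apply the lemma to the
reverse of $P$, so that the additional block goes on the left and receives
smaller labels. The labels exist because $L$ has no endpoints. As in (a), the
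limit is a bijection inducing a 4AP-free order on $X$.
\end{proof}

For Theorem~\ref{thm:Z} we combine Ho's reversed blocks with a device of
Geneson~\cite[\S5]{Geneson}: positive and negative stages alternate, and they
use opposite orders on the residue classes.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We permute $\ZZ+\frac12$, and subtract $\frac12$ at the end. Let $q_1>2K+1$ be a
power of $2$, put $q_{n+1}=8^{q_n}$, and let $\eps_n=(-1)^{n-1}$. For $j\ge1$,
each class modulo $2^j$ in $\ZZ+\frac12$ has a unique element of least absolute
value, its \emph{center}. Choose a binary order $\bits_1$, with reverse
$\bits_{-1}$, so that the center of each class modulo $2^j$ lies in its
$\bits_{\eps_n}$-last half whenever $q_n\le2^j<q_{n+1}$.

Let $\rho_n(x)\in\{1,\dots,q_n\}$ be the rank of the class of $x$ modulo $q_n$
under $\bits_{\eps_n}$, and put
$$
 M_n(x)=3^{q_n+1-\rho_n(x)}q_n,\qquad\text{so that}\qquad
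 3q_n\le M_n(x)<q_{n+1}/2.
$$
At stage $n$, list the unlisted $x$ with $0<\eps_nx\le M_n(x)$. Take the classes
modulo $q_n$ in $\bits_{\eps_n}$-order, and list each class in the reverse of
that order. This gives a permutation, and everything listed before stage $n$ has
absolute value less than $q_n/2$.

Let $a,b,c,d$ be a 4AP with difference $r$. Let $p$ be the largest index with
$q_p\mid r$, or $p=0$ if there is none. Call a term \emph{early} if it is listed
by the end of stage $p$, and \emph{late} otherwise. Consecutive early terms
$x,y$ satisfy $y\bits_{\eps_p}x$. This is the listing rule if $x$ is listed at
stage $p$; if $x$ is listed sooner, it holds because $x$ is the center of its
class modulo $2^{v(r)}$. Since binary orders are 3AP-free, $c$ and $d$ are late.

Next, for consecutive terms $x,y$ of the same sign $\eps$,
\begin{equation}\label{eq:late}
 \textsl{if $x$ is late, and either $x\ne a$ or $|y|<|x|$, then $x\bits_\eps y$.}
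\end{equation}
To see this, let $n>p$ be the stage of $x$. If $x\ne a$, the term before $x$
either has sign $\eps$ or was listed before stage $n$. So in all cases
$|y|\le2|x|+q_n\le3M_n(x)$. If $y\bits_\eps x$, then $q_n\nmid r$ gives
$\rho_n(y)<\rho_n(x)$. Hence $|y|\le M_n(y)$, and $y$ is listed before $x$, a
contradiction.

Suppose that $b,c,d$ have the same sign $\eps$. If $b$ is late,
then~\eqref{eq:late} gives $b\bits_\eps c\bits_\eps d$, which is impossible. If
$b$ is early, it is listed at stage $p$, because $a$ and $b$ cannot both have
absolute value less than $q_p/2$. Then $\eps=\eps_p$ and $b\bits_\eps a$, whereas
$c\bits_\eps d$ by~\eqref{eq:late}. This contradicts~\eqref{eq:pairs}.

Thus the sign changes after $b$ or after $c$. In particular, $a,b$ have the same
sign $\eps$, with $|b|<|a|$ and $|r|<|a|$. If $a$ were late, then~\eqref{eq:late}
would give $a\bits_\eps b$, together with $b\bits_\eps c$ if $c$ has sign $\eps$,
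or $d\bits_\eps c$ if it does not. Both contradict~\eqref{eq:pairs}. So $a$ is
early and $p\ge1$. Since $|a|>|r|\ge q_p$, the term $a$ is listed at stage $p$.
Every other term of sign $\eps$ has smaller absolute value and is congruent to
$a$ modulo $q_p$, so it is early too. Hence $b$ is early and $c$ has sign
$-\eps$. Exactly two terms are therefore negative.

All four terms are listed at stage $p$ or later, and $|r|<|a|<q_{p+1}$. An
element listed at stage $n$ thus belongs only to 4APs with $|r|<q_{n+1}$, of
which there are finitely many. Finally, suppose that a term $x$ satisfies
$0<x<q_1/2$. It is listed at stage $1$, so $p=1$ and $\eps=1$. Since $a>q_1$, we
must have $x=b$. Then $b$ is the center of its class modulo $2^{v(r)}$, so
$a\bits_1b$. This is impossible for consecutive early terms.
\end{proof}

\medskip
\noindent
Lemma~\ref{lem:extend} also gives a quantitative form of Ho's theorem. Take
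$X=\NN$, list the integers other than the $z_n$ increasingly when defining
$\bits$, and apply the lemma repeatedly with $Q$ empty and $t=1$. The
requirement on $k$ holds once $2^k>3x+1$ for all $x\in R$. So we may let $q=2^k$
be the least power of $2$ exceeding $10\max(P\cup\{1\})$, and take $s=0$ and
$K=q^q$. The extended word contains $1,\dots,K$ and has entries at most
$2^qK=K^{1+o(1)}$. The next word therefore has entries at most
$\exp(K^{1+o(1)})$. In the resulting computable 4AP-free permutation of $\NN$,
both the $n$th entry and the position of $n$ are at most $\exp(n^{1+o(1)})$.

\section*{Declaration of AI usage}
This paper was produced by an AI model. Its proofs have not been checked by a
proof assistant.

\end{document}
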